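\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\inid}{in}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\sgn}{sgn}

\title{Universal Gr\"obner bases and submaximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
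We give an explicit universal Gr\"obner basis for the ideal of $(n-1)$-minors of any multigraded $n\times n$ matrix of linear forms. Its elements have degree at most $2n-3$, and the same number bounds the regularity of every initial ideal. The main tool is a family of monomial ideals attached to total orders on triples. We also determine all generic determinantal ideals that have a universal Gr\"obner basis in degrees bounded by their regularity, and we show that in general the degrees grow at least exponentially.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns universal Gr\"obner bases of ideals of minors of intermediate size. For an $m\times n$ matrix of variables with $m\leq n$, such bases are known for the maximal minors, by Bernstein, Sturmfels and Zelevinsky \cite{BZ,SZ}, and for the $2$-minors, by Sturmfels \cite{S} and Villarreal \cite{V}. Following \cite{B,CS,CDG1}, Conca, De Negri and Gorla \cite{CDG2} treated both cases for all row or column graded matrices of linear forms. They proved that all initial ideals are radical, and that for maximal minors they have linear resolutions. Their method rests on the radicality of the multigraded generic initial ideal, which fails for $t$-minors with $2<t<m$ \cite{CDG4}. The later results of Huang and Larson \cite{HL} on matrix Schubert varieties also concern squarefree initial ideals. The Gr\"obner fan of the $3$-minors of a $4\times4$ matrix was enumerated by computer in \cite{FJT}, but the survey \cite{C} records that a universal Gr\"obner basis is unknown for $2<t<m$.

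We settle the first of these cases, the submaximal minors of a square matrix, for all multigraded matrices and in every characteristic. As in \cite{CDG2}, we compare Hilbert series with a Borel fixed ideal. The difference is that here many Borel fixed ideals occur, and they need not be radical. We attach a monomial ideal $J_\prec$ to each total order $\prec$ on the $3$-subsets of $[n]=\{1,\dots,n\}$, and we prove that the generic initial ideal of every Gr\"obner degeneration of the generic determinantal ideal is one of the $J_\prec$. The polynomials that account for the generators of $J_\prec$ then yield the universal Gr\"obner basis. In particular we compute the multigraded generic initial ideals themselves, which answers in this case a question at the end of \cite{CDG3}.

In the two classical cases and in ours, the degrees of a universal Gr\"obner basis are bounded by the regularity of the generic determinantal ideal. One would like such a bound for minors of every size. We show by elimination that it fails in all other cases.

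\bigskip

Let $K$ be an infinite field and let $S$ be a polynomial ring over $K$ in which each variable has as degree one of the basis vectors $e_1,\dots,e_v$ of $\ZZ^v$. A matrix $A$ over $S$ is \emph{row graded} if the nonzero entries of its $i$-th row have degree $e_i$ for all $i$, and \emph{column graded} if its transpose is row graded. We write $I_t(A)$ for its ideal of $t$-minors. The letter $X$ denotes an $m\times n$ matrix of variables. For $1\leq t\leq m\leq n$ the regularity of $I_t(X)$ is
$$\rho=(t-1)(m-t+1)+1,$$
see \cite{BCRV}. Let $\varphi_1=\varphi_2=1,\ \varphi_3=2,\dots$ be the Fibonacci numbers.

\begin{mainthm}
Let $1\leq t\leq m\leq n$.
\begin{enumerate}
\item Let $A$ be a row or column graded $n\times n$ matrix, $n\geq3$. Then $I_{n-1}(A)$ has a universal Gr\"obner basis, listed in Definition~\ref{basis}, whose elements have degree $\leq 2(e_1+\dots+e_n)$ and total degree $\leq 2n-3$. The ideal $I_{n-1}(A)$ and all its initial ideals have regularity $\leq 2n-3$.
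\item The following are equivalent:
\begin{enumerate}
\item for every row or column graded $m\times n$ matrix $A$, every initial ideal of $I_t(A)$ has regularity $\leq\rho$;
\item $I_t(X)$ has a universal Gr\"obner basis of elements of degree $\leq\rho$;
\item $t\leq2$, or $t=m$, or $t+1=m=n$.
\end{enumerate}
\item If $t\geq3$, every universal Gr\"obner basis of $I_t(X)$ contains an element of degree at least $(t-1)(\varphi_{m-t+3}-1)+1$.
\end{enumerate}
\end{mainthm}

Part (3) shows that the degree $2n-3$ in (1) is optimal. In (2), the case $t=m$ is due to \cite{CDG2}, and the case $t=2$ is a short deduction from \cite{CDG2} and \cite{CV}.

Geometrically, a row graded $n\times n$ matrix parametrizes $n$ points of $\PP^{n-1}$, each moving in a prescribed linear space. The ideal $I_{n-1}(A)$ cuts out the configurations that lie in a subspace of codimension two. For four general lines in $\PP^3$ there are two such configurations, given by the two common transversals. This multiplicity is the reason why squares appear in the initial ideals.

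\section{Monomial ideals associated to orders on triples}

In this section and the next, $n\geq3$ and $S=K[x_{ik}: i\in[n],\ 1\leq k\leq n_i]$ with $\deg x_{ik}=e_i$ and $n_i\geq2$. We abbreviate $x_i=x_{i1}$ and $y_i=x_{i2}$, and for $W\subseteq[n]$ we write $x_W=\prod_{i\in W}x_i$, and similarly for other letters. The \emph{$K$-polynomial} $\cK(M)$ of a multigraded module is its Hilbert series in $z_1,\dots,z_n$ multiplied by $\prod_i(1-z_i)^{n_i}$. We put
$$z=z_1\cdots z_n,\qquad u_i=1-z_i,\qquad q_i=u_i/z_i .$$

Let $\sigma$ be a term order with $x_{i1}>x_{i2}>\cdots$ for all $i$. The generic initial ideal of a multigraded ideal $H$ is $\gin_\sigma(H)=\inid_\sigma(h(H))$, for general $h\in\prod_i\GL_{n_i}(K)$. It has the Hilbert series of $H$, its regularity is at least that of $H$, and it is Borel fixed. The minimal primes of a Borel fixed ideal have the form $(x_{ik}: i\in[n],\ k\leq a_i)$.

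\begin{defn}
A \emph{triple} is a $3$-subset of $[n]$. A \emph{cochain} on $W\subseteq[n]$ is an alternating matrix $c=(c_{ij})_{i,j\in W}$ over $K$. Its \emph{coboundary} is the function on triples $T=\{i<j<k\}\subseteq W$ given by
$$\delta c(T)=c_{ij}+c_{jk}+c_{ki}.$$
For each inclusion-minimal support of a nonzero coboundary we choose one cochain whose coboundary has this support. We denote by $C_W$ the finite set of chosen cochains. It is empty if $|W|<3$.

Given a total order $\prec$ on the triples, let $\Sigma_W$ be the set of triples that occur as the largest element in the support of some $\delta c\neq0$, with $c$ a cochain on $W$.
\end{defn}

The sets $\Sigma_W$ are two-dimensional spanning trees in the sense of Kalai \cite{Ka}. We need only three of their properties.

\begin{lemma}\label{trees}
\begin{enumerate}
\item If $W\neq\emptyset$, then $|\Sigma_W|=\binom{|W|}{2}-|W|+1$.
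\item If $T\in\Sigma_W$ and $T\subseteq W'\subseteq W$, then $T\in\Sigma_{W'}$.
\item Every $T\in\Sigma_W$ is the largest triple in the support of $\delta c$ for some $c\in C_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gaussian elimination $|\Sigma_W|$ is the rank of $\delta$. The kernel of $\delta$ consists of the cochains $c_{ij}=a_i-a_j$ and has dimension $|W|-1$, which gives (1). For (2), restrict the cochain to $W'$. For (3), among the coboundaries with largest triple $T$ choose one, $\delta c$, with minimal support. Suppose that $\delta c'\neq0$ has strictly smaller support. By minimality $\delta c'(T)=0$. Subtracting a suitable multiple of $c'$ from $c$ then shrinks the support and keeps $T$, a contradiction.
\end{proof}

\begin{defn}\label{Jdef}
Let $J_0$ be the ideal generated by the monomials $x_{[n]\setminus\{i\}}$ and $y_jx_{[n]\setminus\{i,j\}}$ for $i\neq j$, and let
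$$J_\prec=J_0+\big(\,y_T\,x_{W\setminus T}\,x_{[n]\setminus W}^2\ :\ W\subseteq[n],\ T\in\Sigma_W\big).$$
\end{defn}

\begin{prop}\label{series}
For every total order $\prec$ one has $\reg J_\prec\leq2n-3$ and
\begin{equation}\label{Kpoly}
\cK(J_\prec)=z\Big(2+\sum_{i,j}u_iq_j\Big)-z^2.
\end{equation}
\end{prop}

\begin{proof}
For a monomial $\mu$ put $Z(\mu)=\{i:x_i\nmid\mu\}$ and $W(\mu)=\{i:x_i^2\nmid\mu\}$. We claim that $\mu\in J_\prec$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $|Z(\mu)|\leq1$;
\item[(ii)] $Z(\mu)=\{i,j\}$ and $y_i$ or $y_j$ divides $\mu$;
\item[(iii)] $Z(\mu)=T$ is a triple, $y_T$ divides $\mu$, and $T\in\Sigma_{W(\mu)}$.
\end{itemize}
Conditions (i) and (ii) describe the monomials of $J_0$, and (iii) implies $\mu\in J_\prec$. Conversely, let $\mu$ be a multiple of the generator indexed by $T\in\Sigma_W$. If $Z(\mu)\subsetneq T$, then (i) or (ii) holds. Otherwise $T=Z(\mu)\subseteq W(\mu)\subseteq W$, and (iii) holds by Lemma~\ref{trees}(2).

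Filter $J_\prec$ by the ideals spanned by its monomials with $|Z(\mu)|\leq p$, for $p=0,\dots,3$. The successive quotients are direct sums of modules $N_Z$, where $N_Z$ is spanned by the monomials with $Z(\mu)=Z$. In the three cases, $N_Z$ is the following ideal of $S/(x_i:i\in Z)$:
$$(x_{[n]\setminus Z}),\qquad x_{[n]\setminus Z}\,(y_i,y_j),\qquad x_{[n]\setminus T}\,y_T\,(x_{[n]\setminus W}:T\in\Sigma_W).$$
The first two have regularity at most $n$. The third is a monomial of degree $n$ times a squarefree monomial ideal in $n-3$ variables, so its regularity is at most $2n-3$. Hence $\reg J_\prec\leq 2n-3$.

The monomials in (i) and (ii) contribute
$$z\Big(1+\sum_iq_i+\sum_{i<j}q_iq_j(1-u_iu_j)\Big)$$
to $\cK(J_\prec)$. Now fix $T\in\Sigma_W$ and consider the monomials in (iii) with $Z(\mu)=T$ and $W(\mu)=W$. The variables of degree $e_i$ contribute a factor $u_iz_i$ both for $i\in T$ and for $i\in W\setminus T$, and a factor $z_i^2$ for $i\notin W$. So the contribution is $z\,u_Wz_{[n]\setminus W}$, independently of $T$. For every $V\subseteq[n]$ one has $\sum_{W\supseteq V}u_Wz_{[n]\setminus W}=u_V$. By Lemma~\ref{trees}(1), the total contribution of (iii) is therefore
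$$z\sum_W|\Sigma_W|\,u_Wz_{[n]\setminus W}=z\Big(\sum_{i<j}u_iu_j-\sum_iu_i+1-z\Big),$$
where the last term corrects for $W=\emptyset$. Finally $q_i-u_i=u_iq_i$, and hence $q_iq_j(1-u_iu_j)+u_iu_j=u_iq_j+u_jq_i$. Adding the two contributions gives \eqref{Kpoly}.
\end{proof}

\begin{lemma}\label{GN}
Let $A$ be a row graded $n\times n$ matrix with linearly independent entries and let $I=I_{n-1}(A)$.
\begin{enumerate}
\item $I$ has the same Hilbert series as $J_\prec$.
\item A Borel fixed ideal $J$ with this Hilbert series is contained in $(x_i:i\in V)$ for every $4$-subset $V\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a multigraded change of coordinates, $A$ is a matrix of variables. So $I$ has height $4$ and is resolved by the self-dual Gulliksen--Neg\aa rd complex \cite{GN}, whose free modules have ranks $n^2,\ 2n^2-2,\ n^2,\ 1$. Write $\one=e_1+\dots+e_n$. There are $n$ generators in each degree $\one-e_i$. The first syzygies come from Laplace expansions: there is one in each degree $\one-e_i+e_j$ with $i\neq j$, and there are $n^2+n-2$ in degree $\one$. By duality there are $n$ second syzygies in each degree $\one+e_i$ and one third syzygy in degree $2\cdot\one$. Thus
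$$\cK(I)=z\Big(2-\big(n-\textstyle\sum_iz_i\big)\big(n-\sum_jz_j^{-1}\big)\Big)-z^2,$$
which is \eqref{Kpoly}.

Next, expand $\cK(S/J)=(1-z)^2-z\sum_{i,j}u_iq_j$ in $u_1,\dots,u_n$. The coefficient of $u_V$ is $14$ in $(1-z)^2$. In $zu_iq_j=u_iu_j\prod_{l\neq j}(1-u_l)$ it is $1$ if $i,j$ are distinct elements of $V$, and $0$ otherwise. So the coefficient of $u_V$ in $\cK(S/J)$ is $14-12=2$. On the other hand, the part of degree $4$ of $\cK(S/J)$ is the sum of the terms $\prod_{x_{ik}\in\mathfrak p}u_i$ over the minimal primes $\mathfrak p$ of $J$ of height $4$, counted with multiplicity \cite[Section~8.5]{MS}. Hence some minimal prime of $J$ is generated by one variable of each degree $e_i$ with $i\in V$. Since $J$ is Borel fixed, this prime is $(x_i:i\in V)$.
\end{proof}

\section{Submaximal minors}

For a square matrix $M$ and a row vector $b$, let $M[i\leftarrow b]$ be the determinant of the matrix obtained by putting $b$ in place of the $i$-th row. Let $A$ and $Y$ be $n\times n$ matrices with rows $A_i$ and $Y_i$. For $W\subseteq[n]$, let $A^{Y,W}$ be the matrix whose $l$-th row is $Y_l$ for $l\in W$ and $A_l$ otherwise. For a cochain $c$ on $W$ we set
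$$P_{W,c}(A,Y)=\sum_{i,j\in W}c_{ij}\;A^{Y,W}[j\leftarrow A_i]\;A[i\leftarrow Y_j].$$
This expression lies in $I_{n-1}(A)$. It is linear in $A_l$ and in $Y_l$ for $l\in W$. For $l\notin W$ it is quadratic in $A_l$ and does not involve $Y_l$.

\begin{defn}\label{basis}
Let $A$ be a row graded $n\times n$ matrix. Write $A_i=\sum_kx_{ik}b_{ik}$, and call the $b_{ik}\in K^n$ the \emph{coefficient vectors} of $A_i$. For each $i$ choose a finite set $B_i$ that spans $K^n$ and contains these vectors. Let $\cG(A)$ be the set of nonzero polynomials among
\begin{align*}
&A[i\leftarrow b], && i\in[n],\ \ b\in B_1\cup\dots\cup B_n,\\
&P_{W,c}(A,Y), && W\subseteq[n],\ \ c\in C_W,\ \ Y_l\in B_l \text{ for } l\in W.
\end{align*}
For a column graded matrix, apply this definition to the transpose.
\end{defn}

For each triple $T$ fix a cochain $c$ on $T$ with $\delta c(T)=1$, and put $F_T=P_{T,c}$. The next lemma, valid over any field, says that the $F_T$ control the top part of every $P_{W,c}$.

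\begin{lemma}\label{expansion}
Let $A$ be row graded, let $Y_i$ be the coefficient vector of $x_i$ in $A_i$, and assume that $Y$ is invertible. Then $F_T(A,Y)$ does not involve $x_i$ for $i\in T$, and
$$P_{W,c}(A,Y)=\sum_{T\subseteq W}\delta c(T)\,x_{W\setminus T}\,F_{T,W}+R.$$
Here $F_{T,W}$ is the coefficient of $x_{W\setminus T}^2$ in $F_T(A,Y)$, and each monomial of $R$ omits at least four of the variables $x_i$ with $i\in W$.
\end{lemma}

\begin{proof}
Multiplying $A$ and $Y$ on the right by $Y^{-1}$ multiplies all these polynomials by one scalar. So we may assume that $Y$ is the identity, and then $x_i$ occurs only in the entry $(i,i)$ of $A$. Let $\beta$ be the principal minor of $A$ on $[n]\setminus W$. It is nonzero, as it contains the monomial $x_{[n]\setminus W}$. Let $s=(s_{ij})_{i,j\in W}$ be the Schur complement of the corresponding block. Then $A^{Y,W}[j\leftarrow A_i]=\beta s_{ij}$ and $A[i\leftarrow Y_j]=\beta\Cof_{ij}(s)$, where $\Cof_{ij}$ denotes the cofactor. Therefore
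$$P_{W,c}(A,Y)=\beta^2\sum_{\pi}\sgn(\pi)\Big(\sum_{i\in W}c_{i\pi(i)}\Big)\prod_{i\in W}s_{i\pi(i)},$$
where $\pi$ runs over the permutations of $W$. For $i\in W$ the variable $x_i$ occurs only in $s_{ii}$, with coefficient $1$. The identity and the transpositions contribute zero, because $c$ is alternating. Permutations that move at least four elements contribute only to $R$. Up to terms of $R$, the two $3$-cycles on $T=\{i<j<k\}$ contribute $\delta c(T)\,x_{W\setminus T}$ times
\begin{equation}\label{cubic}
\beta^2(s_{ij}s_{jk}s_{ki}-s_{ik}s_{kj}s_{ji}).
\end{equation}
For $W=T$ this shows that $F_T$ equals \eqref{cubic}, so it does not involve $x_i,x_j,x_k$. For general $W$, the coefficient $F_{T,W}$ is obtained from $F_T$ by substituting $Y_l$ for $A_l$ for all $l\in W\setminus T$. This substitution turns the quantities $\beta$ and $s_{ij}$ attached to $T$ into those attached to $W$. So $F_{T,W}$ equals \eqref{cubic}.
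\end{proof}

Formula \eqref{cubic} also shows that $F_T$ is nonzero as a polynomial in the entries of $A$ and $Y$.

We now come to the central step. It combines a weight degeneration with a generic change of coordinates by working over a valued field, a setting studied in \cite{CM}.

\begin{thm}\label{gin}
Let $A$ be a row graded $n\times n$ matrix with linearly independent entries, and let $I=I_{n-1}(A)$. Let $w=(w_{ij})$ be an integer weight on the variables, and let $H=\inid_w(I)$. Then:
\begin{enumerate}
\item $\gin_\sigma(H)=J_\prec$ for some total order $\prec$ on the triples;
\item $H$ is generated by the forms $\inid_w(g)$ with $g\in\cG(A)$.
\end{enumerate}
\end{thm}

\begin{proof}
The hypothesis on $A$ means that the coefficient vectors of each row span $K^n$.

Let $\KK=K(\epsilon)$. For a nonzero polynomial $f$ over $\KK$, let $\nu(f)$ be the least order at $\epsilon=0$ of a coefficient of $f$, and let $\bar f=(\epsilon^{-\nu(f)}f)|_{\epsilon=0}$. For $f\in\KK\otimes S$ put $\lm(f)=\inid_\sigma(\bar f)$. Choose a general coordinate change $h(x_{ij})=\sum_kh_{ijk}x_{ik}$ over $K$, and define a $\KK$-algebra map $\psi$ by $\psi(x_{ij})=\epsilon^{-w_{ij}}h(x_{ij})$. Then $\overline{\psi(f)}=h(\inid_w f)$ for $f\in S$. Each graded piece of $I$ has a basis whose initial forms are linearly independent. Expanding in such a basis, we get for every nonzero homogeneous $f\in\KK\otimes I$ that
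\begin{equation}\label{inJ}
\overline{\psi(f)}\in h(H),\qquad\text{and so}\qquad \lm(\psi(f))\in J:=\gin_\sigma(H).
\end{equation}
Put $A'=\psi(A)$, and let
$$Y_i=\sum_jh_{ij1}\,\epsilon^{-w_{ij}}\,b_{ij}\in\KK^n$$
be the coefficient vector of $x_i$ in $A'_i$. Since $h$ is general, $Y$ is invertible.

\smallskip
\emph{Step 1.} We claim that, for $i\neq j$ and every triple $T$,
\begin{gather*}
\lm A'[i\leftarrow Y_i]=x_{[n]\setminus\{i\}},\qquad \lm A'[i\leftarrow Y_j]=y_jx_{[n]\setminus\{i,j\}},\\
\lm F_T(A',Y)=y_Tx_{[n]\setminus T}^2 .
\end{gather*}
Let $\Phi$ be one of these three expressions, viewed as a nonzero polynomial in two indeterminate matrices. Let $L$ be the set of indices $l$ such that $\Phi$ involves the $l$-th row of both matrices. In the three cases $L$ is $\emptyset$, $\{j\}$ and $T$. Substitute $\sum_k\xi_{lk}\epsilon^{-w_{lk}}b_{lk}$ and $\sum_k\eta_{lk}\epsilon^{-w_{lk}}b_{lk}$ for the $l$-th rows of the first and the second matrix. Since the $b_{lk}$ span, we obtain a nonzero polynomial $\tilde\Phi(\xi,\eta)$ over $\KK$.

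The polynomial $\Phi(A',Y)$ results from $\tilde\Phi$ by setting $\xi_{lk}=h(x_{lk})$ and $\eta_{lk}=h_{lk1}$. So all its coefficients have order at least $\nu(\tilde\Phi)$. It does not involve $x_l$ for $l\in L$: this is clear for the determinants, and for $F_T$ it is part of Lemma~\ref{expansion}. Hence the monomial in the claim is the $\sigma$-largest one that can occur. Its coefficient is the value of $\tilde\Phi$ at
$$\eta_{lk}=h_{lk1},\qquad \xi_{lk}=h_{lk2}\ \ (l\in L),\qquad \xi_{lk}=h_{lk1}\ \ (l\notin L).$$
The arguments that occur in $\tilde\Phi$ receive pairwise distinct entries of $h$, so this is a general $K$-point. The value thus has order exactly $\nu(\tilde\Phi)$, which proves the claim.

\smallskip
\emph{Step 2.} Put $\nu_T=\nu(F_T(A',Y))$, and define a total order on triples by
$$T\succ T'\iff \nu_T<\nu_{T'},\ \text{ or }\ \nu_T=\nu_{T'}\ \text{and}\ y_Tx_{T'}>_\sigma y_{T'}x_T .$$
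Let $c\in C_W$, and expand $P=P_{W,c}(A',Y)$ as in Lemma~\ref{expansion}. By Step 1, the polynomial $x_{W\setminus T}F_{T,W}$ has order $\nu_T$ and leading monomial
$$y_T\,x_{W\setminus T}\,x_{[n]\setminus W}^2=\frac{y_T}{x_T}\cdot x_W\,x_{[n]\setminus W}^2 .$$
The summands for different $T$ and the remainder $R$ have no monomials in common, so $P\neq0$. As $P=\psi(P_{W,c}(A,Y))$, we have $\lm(P)\in J$ by \eqref{inJ}. By Lemma~\ref{GN}(2), no monomial of $R$ lies in $J$. Therefore $\lm(P)$ is the displayed monomial for the $\prec$-largest triple $T$ with $\delta c(T)\neq0$.

Together with Step 1 and Lemma~\ref{trees}(3), this shows that every generator of $J_\prec$ is the leading monomial of some $A'[i\leftarrow Y_j]$ or $P_{W,c}(A',Y)$. So $J_\prec\subseteq J$, and equality holds by Lemma~\ref{GN}(1). This proves (1).

\smallskip
\emph{Step 3.} Let $f$ run over the finitely many polynomials $A[i\leftarrow Y_j]$ and $P_{W,c}(A,Y)$ with $c\in C_W$. By Step 2 the $\overline{\psi(f)}$ form a Gr\"obner basis of $h(H)$, so they generate it. By multilinearity in the rows of $Y$ we can write
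$$f=\sum_\alpha h^\alpha\epsilon^{a_\alpha}g_\alpha,$$
where $g_\alpha\in\cG(A)$, $a_\alpha\in\ZZ$, and the $h^\alpha$ are distinct monomials in the $h_{lk1}$. Consider $\sum h^\alpha\inid_w(g_\alpha)$, summed over those $\alpha$ for which $a_\alpha+\nu(\psi(g_\alpha))$ is least. This sum is nonzero as a polynomial in the $h_{lk1}$, hence nonzero for general $h$. So its image under $h$ is $\overline{\psi(f)}$. These sums therefore generate $H$, which proves (2).
\end{proof}

\begin{cor}
Let $A$ be as in Theorem~\ref{gin}, and number the rows so that $y_ix_j>_\sigma y_jx_i$ for $i<j$. Then
$$\gin_\sigma(I_{n-1}(A))=J_0+\Big(y_iy_jy_k\prod_{l<i}x_l^2\prod_{l>i,\ l\neq j,k}x_l\ :\ i<j<k\Big).$$
\end{cor}

\begin{proof}
Take $w=0$, so that all $\nu_T$ vanish. Let $c$ be a cochain on $W$ and $p=\min W$. If $\delta c(T)\neq0$ and $p\notin T$, then $\delta c$ is nonzero on another triple in $T\cup\{p\}$, because the alternating sum of its four values there is zero. That triple is larger than $T$. So every element of $\Sigma_W$ contains $p$, and by Lemma~\ref{trees}(1) all triples of $W$ through $p$ occur. For a fixed $T$, the generator with $W=\{l:l\geq\min T\}$ divides all the others.
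\end{proof}

To pass to arbitrary matrices we use a standard reverse lexicographic argument, as in \cite{CDG2}.

\begin{lemma}\label{special}
Let $\tilde S$ be a polynomial extension of a polynomial ring $S$. Let $\tilde I\subseteq\tilde S$ be a homogeneous ideal, and let $I\subseteq S$ be its image when the new variables are set to zero. Every term order $\tau$ on $S$ gives rise to a term order $\tilde\tau$ on $\tilde S$ such that homogeneous Gr\"obner bases of $\tilde I$ map to Gr\"obner bases of $I$, and $\reg\inid_\tau(I)\leq\reg\inid_{\tilde\tau}(\tilde I)$.
\end{lemma}

\begin{proof}
Compare monomials first by total degree, then by degree in the old variables, then by $\tau$ on the old variables, and finally by any term order on the new ones. A homogeneous $f\in\tilde S$ has nonzero image $f_0$ if and only if $\inid_{\tilde\tau}(f)\in S$, and in that case $\inid_{\tilde\tau}(f)=\inid_\tau(f_0)$. This proves the first assertion and gives $\inid_\tau(I)=\inid_{\tilde\tau}(\tilde I)\cap S$. The finely graded Betti numbers of this intersection are those of $\inid_{\tilde\tau}(\tilde I)$ in the degrees supported on the old variables. The second assertion follows.
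\end{proof}

\begin{thm}\label{ugb}
For every row graded $n\times n$ matrix $A$, the set $\cG(A)$ is a universal Gr\"obner basis of $I_{n-1}(A)$, and every initial ideal of $I_{n-1}(A)$ has regularity at most $2n-3$.
\end{thm}

\begin{proof}
For each $b\in B_i$ that is not a coefficient vector of $A_i$, introduce a new variable of degree $e_i$ and add its product with $b$ to $A_i$. The resulting matrix $\tilde A$ has linearly independent entries, and $\cG(\tilde A)$ specializes to $\cG(A)$, apart from zeros. By Lemma~\ref{special} we may assume that $A=\tilde A$. Given a term order, choose a weight $w$ that induces the same initial ideal $H$ and the same initial terms on $\cG(A)$. Then $\cG(A)$ is a Gr\"obner basis by Theorem~\ref{gin}(2). Moreover $\reg H\leq\reg\gin_\sigma(H)\leq2n-3$ by Theorem~\ref{gin}(1) and Proposition~\ref{series}.
\end{proof}

For a matrix of variables the basis takes a simpler form. Given $i,j\in W$, let $[i|j]_W$ be the minor of $X$ with rows $i,l_1,l_2,\dots$ and columns $j,l_1,l_2,\dots$, where $l_1<l_2<\cdots$ are the elements of $[n]\setminus W$.

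\begin{cor}\label{generic}
Let $X$ be an $n\times n$ matrix of variables. The $(n-1)$-minors of $X$, the polynomials
$$\sum_{i,j\in W}c_{ij}\,[i|j]_W\,\Cof_{ij}(X),\qquad W\subseteq[n],\ c\in C_W,$$
and their images under column permutations form a universal Gr\"obner basis of $I_{n-1}(X)$.
\end{cor}

\begin{proof}
Let each $B_i$ be the standard basis of $K^n$. Up to sign, the listed polynomials are the $X[i\leftarrow b]$ and those $P_{W,c}(X,Y)$ for which the $Y_l$ with $l\in W$ are distinct. Suppose instead that $Y_j=Y_{j'}$ with $j\neq j'$ in $W$. Then $X^{Y,W}[l\leftarrow X_i]=0$ unless $l\in\{j,j'\}$. So $P_{W,c}(X,Y)$ lies in the ideal generated by the $X[i\leftarrow Y_j]$ with $i\in[n]$. These are the maximal minors of an $n\times(n-1)$ submatrix, and they form a universal Gr\"obner basis of that ideal \cite{BZ,SZ}. Hence $P_{W,c}(X,Y)$ may be omitted.
\end{proof}

\begin{rmk}
For $n=3$ we recover the nine $2$-minors and the six cubic binomials of \cite{S,V}. For $n=4$ we obtain, up to column permutations, the $3$-minors, the quartics $x_{ij}\Cof_{ij}(X)-x_{ji}\Cof_{ji}(X)$, and the quintics $F_T$. We do not claim that the basis is minimal in general.
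\end{rmk}

\section{Eliminants}

Let $X$ be a matrix of variables and $r\geq2$. Let $E$ be a set of entries of $X$. If $I_{r+1}(X)\cap K[E]=(F)$ with $F\neq0$, we call $F$ an \emph{eliminant of rank $r$ on $E$}. Since $I_{r+1}(X)$ is prime, such an $F$ exists exactly when the residue classes of $E$ generate a field of transcendence degree $|E|-1$. It is irreducible and homogeneous in each row. An eliminant of a submatrix is also an eliminant of $X$. Using an elimination order, one sees that every universal Gr\"obner basis of $I_{r+1}(X)$ contains a nonzero multiple of $F$.

Eliminants are the circuit polynomials of \cite{KRT}. The idea of building them by successive resultants appears there, and in \cite{MaS} for the rigidity matroid. We need two families in which the degree can be controlled.

\begin{prop}\label{fib}
For every $k\geq1$, a square matrix of variables of size $r+k$ has an eliminant of rank $r$ and degree $r(\varphi_{k+2}-1)+1$.
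\end{prop}

\begin{proof}
We construct by induction an eliminant $F$ of this degree on a set $E$, together with an $r\times r$ submatrix $Q$ with entries in $E$. We also require two entries $x,y$ of $Q$, in different rows and columns, such that
$$d:=\deg_xF=\varphi_{k+1},\qquad d':=\deg_yF=\varphi_k .$$
For $k=1$ take the determinant.

For the inductive step add a row and a column of new variables, and use them to border $Q$ to a matrix $Q^+$ of size $r+1$. Let $\zeta$ be its new corner entry, and let $E_0$ be the set of its other $2r$ new entries. Write $\det Q^+=Mx-N$ with $M,N$ free of $x$, and put
$$E'=(E\setminus\{x\})\cup E_0\cup\{\zeta\},\qquad F'=M^d\,F|_{x=N/M}.$$
Then $F'$ lies in $K[E']$ and in the ideal of $(r+1)$-minors, and it is homogeneous of degree $\deg F+rd$.

A matrix of rank $r$ in which $Q$ is invertible can be bordered, without raising its rank, with arbitrary values in the positions $E_0$. So, modulo the $(r+1)$-minors, $E\cup E_0$ has transcendence degree $|E|-1+2r=|E'|-1$. By the relation $\det Q^+=0$, the set $E'$ generates the same field. To see that $F'$ is an eliminant on $E'$, it remains to prove that it is irreducible.

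Write $M=M_1\zeta+M_0$ and $N=N_1\zeta+N_0$, with coefficients in $R_0=K[E'\setminus\{\zeta\}]$. Then $M_1x-N_1=\det Q$. The Desnanot--Jacobi identity gives $M_1N_0-M_0N_1=\pm\Delta\Delta'$, where $\Delta$ and $\Delta'$ are $r$-minors of $Q^+$ that both involve variables of $E_0$. The coefficient of $\zeta^d$ in $F'$ is $M_1^dF|_{x=N_1/M_1}$. It does not involve $E_0$, and it is nonzero because $\det Q$ does not divide $F$. As $F'$ arises from $F$ by an invertible fractional linear substitution, it is irreducible of degree $d$ over the fraction field of $R_0$. If a prime of $R_0$ divides $F'$, then the inverse substitution shows that it divides $(\Delta\Delta')^dF$. So it is $\Delta$ or $\Delta'$, up to a scalar. But neither of these divides the coefficient of $\zeta^d$. Hence $F'$ is irreducible.

Let $G$ be the coefficient of $y^{d'}$ in $F$. The coefficient of $y^{d+d'}$ in $F'$ is
$$(\partial_yM)^d\,G|_{x=\partial_yN/\partial_yM}.$$
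It is nonzero, because $(\partial_yM)x-\partial_yN$ is, up to sign, a minor that involves both $x$ and $\zeta$, and so does not divide $G$. Thus $\deg_yF'=\varphi_{k+2}$ and $\deg_\zeta F'=\varphi_{k+1}$. Moreover $\deg F'=r(\varphi_{k+3}-1)+1$. To complete the step, take the submatrix of $Q^+$ obtained by deleting the row and column of $x$, with the pair $(y,\zeta)$ in place of $(x,y)$.
\end{proof}

\begin{prop}\label{rect}
An $(r+2)\times(r+3)$ matrix of variables has an eliminant of rank $r$ and degree at least $2r+3$.
\end{prop}

\begin{proof}
We show by induction on $r$ that there is such an eliminant which has degree $2$ in some row.

Let $r=2$. Number the rows $0,\dots,3$ and the columns $1,\dots,5$. Put $p_i=(x_{i4},x_{i5})$ and $[kl]=\det(p_k,p_l)$. For each cyclic permutation $(j,k,l)$ of $(1,2,3)$ put $\theta_j=x_{kj}p_l-x_{lj}p_k$, and let
$$F=x_{01}[23]\det(\theta_2,\theta_3)+x_{02}[31]\det(\theta_3,\theta_1)+x_{03}[12]\det(\theta_1,\theta_2).$$
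It has degree $7$, and degree $2$ in row $1$. Let $E$ be the set of the $15$ variables that occur in it. On a general matrix of rank $2$ there are vectors $\xi_j$ with $x_{ij}=\det(p_i,\xi_j)$ for all $i$. Then $\theta_j=[kl]\xi_j$ and $[kl]x_{0j}=\det(p_0,\theta_j)$. So the three vectors $([kl]x_{0j},\theta_j)$ are dependent, that is, $F$ vanishes. The $14$ entries of $E\setminus\{x_{01}\}$ can be given general values, by choosing first $p_1,p_2,p_3$, then the $\xi_j$, and then $p_0$.

To check irreducibility, note that
$$\det(\theta_2,\theta_3)=x_{32}x_{13}[12]+x_{12}x_{13}[23]+x_{12}x_{23}[31],$$
and cyclically. The coefficient of $x_{0j}$ in $F$ does not involve column $j$. So a common factor of the three coefficients involves only $p_1,p_2,p_3$. It then divides each of $[12],[23],[31]$, and is constant. Thus $F$ is an eliminant on $E$.

Now let $F$ be an eliminant of rank $r$ on $E$, of degree $2$ in row $i_0$. Border $X$ by a new column $(a_i)$, a new row $(b_j)$ and a corner $\zeta$, and let $E'$ consist of $E$ and all the new entries. After inverting $\zeta$, the $(r+2)$-minors of the new matrix generate the same ideal as the $(r+1)$-minors of $(x_{ij}-a_ib_j/\zeta)$. The substitution $x_{ij}\mapsto x_{ij}-a_ib_j/\zeta$ is an automorphism that preserves $K[E'][\zeta^{-1}]$. Hence
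$$F'=\zeta^eF(x_{ij}-a_ib_j/\zeta)$$
is an eliminant of rank $r+1$ on $E'$, where $e$ is the least exponent that clears the denominator. Setting $a_i=0$ for $i\neq i_0$ shows that $e\geq2$. So $\deg F'\geq\deg F+2$, and $F'$ again has degree $2$ in row $i_0$.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of the Main Theorem]
(1) By transposition we may assume that $A$ is row graded. Variables of degree $e_i$ with $i>n$ play no role, and unused variables may be added. So Theorem~\ref{ugb} applies. The polynomial $P_{W,c}(A,Y)$ has degree $\sum_{i\in W}e_i+2\sum_{i\notin W}e_i$ with $|W|\geq3$, and $A[i\leftarrow b]$ has degree $\sum_{l\neq i}e_l$. This gives the degree bounds. The regularity of $I_{n-1}(A)$ is at most that of any initial ideal.

(3) Apply Proposition~\ref{fib} to an $m\times m$ submatrix, with $r=t-1$ and $k=m-t+1$.

(2) Condition (a) implies (b), since the union of the reduced Gr\"obner bases is a universal Gr\"obner basis.

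Suppose that (c) fails, and put $r=t-1\geq2$ and $k=m-t+1\geq2$, so that $\rho=rk+1$. If $k\geq3$, then $\varphi_{k+2}-1>k$, and (b) fails by (3). If $k=2$, then $n\geq r+3$, and (b) fails by Proposition~\ref{rect}.

Finally assume (c). The case $t=1$ is trivial, and the case $t+1=m=n\geq3$ is (1). If $t=m$, every initial ideal of $I_m(A)$ has a linear resolution by \cite[Main Theorem]{CDG2}. Let $t=2$. By Lemma~\ref{special} we may add to $A$ a matrix of new variables of the appropriate degrees. Its entries then become linearly independent, so $\reg I_2(A)=\rho$. All initial ideals of $I_2(A)$ are squarefree by \cite[Main Theorem]{CDG2}. By \cite{CV}, a squarefree initial ideal has the same regularity as the ideal itself. This proves (a).
\end{proof}

The grading hypothesis can be weakened. In a row or column graded matrix every variable has a coefficient matrix of rank at most one, and this alone suffices for the following statement. Its first part is obtained from \cite{CDG2} by dehomogenization. A closely related doubling of the variables is used in \cite{BF}.

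\begin{cor}
Let $A=\sum_{k=1}^Nx_kM_k$, where the $M_k$ are $m\times n$ matrices over $K$ of rank at most one and $m\leq n$.
\begin{enumerate}
\item $I_m(A)$ and all its initial ideals are radical and have linear resolutions.
\item If $m=n\geq3$, then $I_{n-1}(A)$ has a universal Gr\"obner basis in which all exponents are at most $2$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $A=PDQ$ with $P,Q$ constant and $D$ diagonal with entries $x_1,\dots,x_N$. Let $D'$ and $D''$ be diagonal matrices of new variables, of sizes $n$ and $N$. The matrix
$$\tilde A=\begin{pmatrix}0&-PD\\ QD'&D''\end{pmatrix}$$
is column graded, with exactly one new variable in each multidegree. Setting the new variables to $1$ maps $I_{t+N}(\tilde A)$ onto $I_t(A)$, and each element of $I_t(A)$ is the image of a multihomogeneous element. Extend a given term order by comparing the $x$-parts of monomials first. Then this dehomogenization commutes with taking initial terms of multihomogeneous polynomials, so it preserves Gr\"obner bases. Now (2) follows from part (1) of the Main Theorem.

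For (1), by \cite[Main Theorem]{CDG2} the initial ideal $\tilde H$ of $I_{m+N}(\tilde A)$ is squarefree, has a linear resolution, and is generated by initial terms of maximal minors. These have degree $m$ in the $x_k$ and degree $N$ in the new variables. So the $i$-th syzygies of $\tilde H$ have degree at most $m+i$ in the $x_k$. Dehomogenizing the resolution shows that the initial ideal of $I_m(A)$ is squarefree and has a linear resolution. Both properties, radicality and linearity, pass to $I_m(A)$.
\end{proof}

We have not found a universal Gr\"obner basis of $I_t(X)$ outside the cases listed in (2c) of the Main Theorem. In all the remaining cases such a basis must exceed the regularity, and already for $3$-minors its degree cannot be bounded by a polynomial in the size of the matrix. The exact growth of these degrees remains open.

\end{document}
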